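\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\V}{{\rm V}}
\newcommand{\D}{{\rm D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dead}{\mathit{Dead}}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\title{A polynomial algorithm for recognizing\\ permuted Van der Veen matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burkard and De\u{\i}neko (2004) showed how to recognize, up to a
permutation, the matrices that satisfy the Van der Veen inequalities
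strictly. They left open whether general permuted Van der Veen
matrices can be recognized in polynomial time. In this paper, we
answer this question with a deterministic $O(n^{12})$ time algorithm,
which also returns a suitable permutation. Consequently, the
travelling salesman problem is polynomially solvable on this class,
whatever the numbering of the cities. The algorithm rests on an
exchange property: whether an initial segment of an order can be
completed depends only on a constant number of points and one integer.
We also prove that the recognition problem contains the partition
problem with numbers written in unary.
\end{abstract}

\section{Introduction}\label{s:intro}

Many tractable cases of the travelling salesman problem (TSP) are
defined by an inequality on the distances between four cities; see the
surveys \cite{Survey,GLS} and the classification in \cite{DKTW}. A
symmetric $n\times n$ matrix $(d_{ij})$ is a \emph{Van der Veen
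matrix} \cite{VdV} if
\[
 d_{ij}+d_{j+1,l}\le d_{il}+d_{j,j+1}
 \qquad\text{for all } 1\le i<j<j+1<l\le n,
\]
and a \emph{Demidenko matrix} \cite{Dem} if
$d_{ij}+d_{j+1,l}\le d_{i,j+1}+d_{jl}$ for the same indices. In both
cases some optimal tour is \emph{pyramidal}: it goes from city $1$ to
city $n$ in increasing order and comes back in decreasing order. A
shortest pyramidal tour can be found in $O(n^2)$ time \cite{GLS}. These
conditions depend on the numbering of the cities, whereas the TSP does
not. To use them on a given instance, one has to solve the
\emph{recognition problem}: find a simultaneous permutation of the
rows and columns after which the inequalities hold, or decide that
there is none. A matrix admitting such a permutation is called a
\emph{permuted} Van der Veen (or Demidenko) matrix.

The recognition problem has been solved for the other classical
four-point conditions. De\u{\i}neko, Rudolf, and Woeginger recognized
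permuted Supnick matrices \cite{DRW1} and permuted Kalmanson matrices
\cite{DRW2}, and Christopher, Farach, and Trick \cite{CFT} gave an
$O(n^2)$ time algorithm for the second class. Permuted Demidenko
matrices were first treated for points of the Euclidean plane
\cite{DVRW}. The general case was settled in 2023 by \c{C}ela,
De\u{\i}neko, and Woeginger \cite{CDW}. Their $O(n^4)$ time algorithm
resolves ties by the seriation algorithm of Pr\'ea and Fortin
\cite{PF}. For Van der Veen matrices, the closest earlier work is that
of Burkard and De\u{\i}neko \cite{BD}. They recognized permuted
\emph{strong} Van der Veen matrices, in which the inequalities are
strict, and derived an $O(n^4)$ time algorithm for the Euclidean TSP
with a permuted Van der Veen matrix. They stated the polynomial
recognition of general permuted Van der Veen matrices as an \emph{open
problem}. We are not aware of any later solution.

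Van der Veen matrices differ from the other classes in that the parity
of the positions matters. The points in odd positions and the points
in even positions form two sequences that must be perfectly
interleaved. If ties are allowed, then whole groups of points may move
from one sequence to the other, and the lengths of the sequences become
a numerical constraint. We will see that recognition contains the
partition problem in unary, and that the class is not closed under
taking principal submatrices.

In this paper, we prove that permuted Van der Veen matrices can be
recognized in polynomial time, with no assumption on the entries. Our
starting point is the idea used by Carmona, Chepoi, Naves, and Pr\'ea
\cite{CCNP} for strict circular seriation. They compare the distances
to two reference points in order to cut the space into a few arcs, sort
each arc by distances, and observe that only a few ways of assembling
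the arcs remain. We take as reference points the last two points $a,b$
of an initial segment of the order. The difference of the distances to
$a$ and $b$ cuts the remaining points into two \emph{arms}, along which
this difference is monotone, and a \emph{tail}. Because of ties, there
may be exponentially many choices for the arms. We prove, however, that
the tail is determined by a constant number of points, and that the two
arms can be replaced by any other two arms with the same difference of
lengths. Hence a backtracking search has only polynomially many
different ways to fail, and it is enough to remember them.

We also use several standard tools. Subtracting a sum matrix and
sorting by a difference of two rows are common in the recognition
algorithms cited above. The auxiliary far point in
Lemma~\ref{l:robinson} is taken from \cite{CDW}. Remembering the causes
of failure is the learning technique of constraint programming
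\cite{Dechter}.

Section~\ref{s:prel} contains the definitions and two auxiliary lemmas.
In Section~\ref{s:line} we show how three consecutive points separate
the points before them from the points after them.
Section~\ref{s:prop} introduces the arms and the tail and proves the
exchange property. The algorithm and the reduction from the partition
problem are given in Section~\ref{s:algo}, and
Section~\ref{s:concl} lists the remaining questions.

\section{Preliminaries}\label{s:prel}

We first fix the terminology on dissimilarities and Robinson orders,
and then turn to Van der Veen spaces.

\subsection{Dissimilarity spaces}

Let $X$ be a set of $n$ \emph{points}. In this paper, a
\emph{dissimilarity} on $X$ is any symmetric real function $d$ on the
pairs of distinct points; negative values are allowed. The pair $(X,d)$
is a \emph{dissimilarity space}. For distinct points $i,j,k,l$, consider
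the conditions
\begin{align*}
 \V(i,j,k,l):&\qquad d(i,j)+d(k,l)\le d(i,l)+d(j,k),\\
 \D(i,j,k,l):&\qquad d(i,j)+d(k,l)\le d(i,k)+d(j,l).
\end{align*}
Two dissimilarities $d,d'$ are \emph{equivalent} if
$d'(z,z')=d(z,z')-w(z)-w(z')$ for some function $w:X\to\mathbb R$. The
conditions $\V$ and $\D$ do not change when $d$ is replaced by an
equivalent dissimilarity. Running times count arithmetic operations and
comparisons.

\subsection{Robinson orders}

A linear order $<$ is a \emph{Robinson order} for a dissimilarity $h$
if $h(i,k)\ge\max\{h(i,j),h(j,k)\}$ whenever $i<j<k$. Adding a constant
to $h$ does not affect this condition, so the following result applies
to dissimilarities of arbitrary sign.

\begin{theorem}[\cite{PF}]\label{t:PF}
Given a dissimilarity on $n$ points, one can find a Robinson order, or
decide that none exists, in $O(n^2)$ time.
\end{theorem}

We need a version with side constraints.

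\begin{lemma}\label{l:robinson}
Let $h$ be a dissimilarity on a set $Y$ of at most $n$ points, and let
$\mathcal F$ be a family of at most $n$ real functions on $Y$. One can
decide in $O(n^2)$ time whether $h$ has a Robinson order along which
all functions of $\mathcal F$ are nondecreasing.
\end{lemma}

\begin{proof}
Let $\kappa=\sum_{f\in\mathcal F}f$. If some order makes all
$f\in\mathcal F$ nondecreasing, then $\kappa(z)\le\kappa(z')$ implies
$f(z)\le f(z')$ for all $f\in\mathcal F$. We therefore sort $Y$ by
$\kappa$, and answer negatively unless all $f$ are nondecreasing along
the result. If they are, then an order makes all $f$ nondecreasing
exactly when it makes $\kappa$ nondecreasing.

Add a point $o$ with $h(o,z)=C+\kappa(z)$, where $C$ is so large that
these values exceed all values of $h$ on $Y$. In a Robinson order of
$Y\cup\{o\}$, the point $o$ cannot lie between two other points, so up
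to reversal it comes first. An order starting with $o$ is Robinson if
and only if its restriction to $Y$ is Robinson and makes $\kappa$
nondecreasing. It remains to apply Theorem~\ref{t:PF}.
\end{proof}

\subsection{Compatible orders and Van der Veen spaces}

A linear order on $X$ is \emph{compatible} if $\V(i,j,k,l)$ holds
whenever $i<j<k<l$ and $k$ is the immediate successor of $j$. We call
$(X,d)$ a \emph{Van der Veen space} if it has a compatible order, that
is, if its matrix is a permuted Van der Veen matrix. Every order is
compatible when $n\le3$, so we assume $n\ge4$.

A sequence $\pi=(p_1,\dots,p_m)$ of distinct points is a \emph{prefix}
if $\V(p_r,p_s,p_{s+1},l)$ holds for all $r<s<m$ and all
$l\in X\setminus\{p_1,\dots,p_{s+1}\}$. The compatible orders are the
prefixes of length $n$. Their initial segments are prefixes, but a
prefix need not be an initial segment of a compatible order. Given a
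prefix $\pi$ and a point $z$, one can test in $O(n^2)$ time whether the
concatenation $\pi z$ is a prefix.

The next lemma is obtained by the usual summation of Van der Veen
inequalities (compare \cite{DKW}). We include its short proof.

\begin{lemma}\label{l:parity}
Let $(p_1,\dots,p_m)$ be a prefix, $r<s<t\le m$, and
$l\notin\{p_1,\dots,p_t\}$. Then $\V(p_r,p_s,p_t,l)$ holds if $t-s$ is
odd, and $\D(p_r,p_s,p_t,l)$ holds if $t-s$ is even.
\end{lemma}

\begin{proof}
We use induction on $t-s$. The case $t-s=1$ is the definition. For
$t-s\ge2$, write $i=p_r$, $j=p_s$, $k'=p_{t-1}$, and $k=p_t$. If $t-s$
is even, then $\D(i,j,k,l)$ is the sum of $\V(i,j,k',k)$ and
$\V(j,k',k,l)$. If $t-s$ is odd, then $\V(i,j,k,l)$ is the sum of
$\D(i,j,k',k)$ and $\V(i,k',k,l)$. In each sum, the first inequality
holds by induction and the second by the definition of a prefix.
\end{proof}

\section{Three consecutive points separate the space}\label{s:line}

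In this section, we use the last three points of a prefix to map $X$ to
the real line. After a normalization of $d$, the comparison of $d$ with
the distance on the line will determine the points of the prefix, up to
one binary choice for each connected component of a graph.

A \emph{frame} is a triple $(c,a,b)$ of distinct points. For
$z\notin\{a,b,c\}$, set
\[
 \beta(z)=\min\{d(z,b)-d(a,b),\ d(z,c)-d(a,c)\},
\]
\[
 q(z)=\tfrac12\bigl(d(z,a)-\beta(z)\bigr),\qquad
 w(z)=\tfrac12\bigl(d(z,a)+\beta(z)\bigr).
\]
Let $M=1+\max_{z\notin\{a,b,c\}}|q(z)|+|d(b,c)-d(a,b)-d(a,c)|$, and
extend $q$ and $w$ to $X$ by
\[
 q(a)=w(a)=-M,\qquad q(b)=q(c)=M,\qquad
 w(b)=d(a,b)-M,\qquad w(c)=d(a,c)-M.
\]
Finally, set
\[
 e(z,z')=d(z,z')-w(z)-w(z'),\qquad g(z,z')=e(z,z')-|q(z)-q(z')|.
\]
The functions $q,e,g$ depend only on $d$ and on the frame. Since $e$ is
equivalent to $d$, we will evaluate the conditions $\V$ and $\D$ with
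$e$. By construction, $e(a,b)=e(a,c)=2M$, $e(b,c)>0$, and
\[
 e(z,a)=M+q(z),\qquad \min\{e(z,b),e(z,c)\}=M-q(z)
 \qquad\text{for } z\notin\{a,b,c\}.
\]
Thus $g(a,\cdot)=0$, $g(b,\cdot)\ge0$, and $g(c,\cdot)\ge0$.

The frame of a prefix $\pi=(p_1,\dots,p_m)$ with $m\ge3$ is
$(c,a,b)=(p_{m-2},p_{m-1},p_m)$. The \emph{sides} of $\pi$ are
$L=\{p_1,\dots,p_{m-2}\}$ and $R=X\setminus L$. Note that $c\in L$, and
that $a$ and $b$ are the unique minimizer and the unique maximizer of
$q$ on $R$.

\begin{lemma}\label{l:signs}
For every prefix with frame $(c,a,b)$ and sides $L,R$, we have
\begin{enumerate}[label=(\roman*),nosep]
\item $g(b,z)=0$ for $z\in R\setminus\{b\}$;
\item $g(i,z)\ge0$ for $i\in L$ and $z\in R$;
\item $g(i,j)\le0$ for distinct $i,j\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in R\setminus\{a,b\}$ and $i\in L\setminus\{c\}$. By
$\V(c,a,b,z)$ we have $e(b,z)\le e(c,z)$. Hence $e(b,z)=M-q(z)$, which
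proves (i). By $\V(i,c,a,b)$ we have $e(i,c)\le e(i,b)$. Hence
$e(i,c)=M-q(i)$, that is, $g(i,c)=0$.

Now $\V(i,a,b,z)$ reads $q(i)-q(z)\le e(i,z)$, and $\V(i,c,a,z)$ reads
$q(z)-q(i)\le e(i,z)$. So $g(i,z)\ge0$. The other pairs in (ii) contain
a point of the frame and were treated above.

It remains to prove (iii) for $i,j\in L\setminus\{c\}$ with $i$ before
$j$. By Lemma~\ref{l:parity}, one of $\V(i,j,c,a)$ and $\D(i,j,c,a)$
holds. The first reads $e(i,j)\le q(i)-q(j)$, and the second reads
$e(i,j)\le q(j)-q(i)$.
\end{proof}

Suppose now that $\pi$ is an initial segment of a compatible order $<$.
We denote by $R^+$ the set of points of $R$ whose position has the same
parity as that of $a$, and we set $R^-=R\setminus R^+$. These two sets
are the \emph{classes}. The first point of $R^+$ is $a$, and the first
point of $R^-$ is $b$.

\begin{lemma}\label{l:ineq}
For points of $R$ and $\eps\in\{+,-\}$, the following inequalities hold:
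\begin{align}
 e(k,l)&\le \eps\,(q(l)-q(k))
 &&\text{if } k<l \text{ and } k\in R^\eps,\label{e:one}\\
 e(j,k)&\ge e(k,l)+|q(j)-q(l)|
 &&\text{if } j<k<l \text{ and } j,k \text{ are in different classes},
 \label{e:two}\\
 e(j,l)&\ge e(k,l)+|q(j)-q(k)|
 &&\text{if } j<k<l \text{ and } j,k \text{ are in the same class}.
 \label{e:three}
\end{align}
\end{lemma}

\begin{proof}
On $R$ we have $e(a,\cdot)=M+q$ and $e(b,\cdot)=M-q$. If $k\in\{a,b\}$,
then \eqref{e:one} is an equality. Otherwise it is $\V(a,b,k,l)$ when
$k\in R^+$ and $\D(a,b,k,l)$ when $k\in R^-$. If $j\in\{a,b\}$, then
\eqref{e:two} and \eqref{e:three} reduce to \eqref{e:one}. Otherwise
\eqref{e:two} is the conjunction of $\V(a,j,k,l)$ and $\V(b,j,k,l)$,
and \eqref{e:three} is the conjunction of $\D(a,j,k,l)$ and
$\D(b,j,k,l)$. All these conditions hold by Lemma~\ref{l:parity}.
\end{proof}

We call a prefix \emph{regular} if $g\le0$ on all pairs of points of
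$R$. By \eqref{e:one}, the initial segments of a compatible order that
have at least three points are regular.

Let $G$ be the graph on $X$ whose edges are the pairs with $g\ne0$. It
depends only on the frame. A \emph{component} is a connected component
of $G$. A \emph{block} of a prefix is a connected component of the
induced subgraph $G[R]$. We obtain the separation property announced
above.

\begin{proposition}\label{p:components}
Let $\pi,\pi'$ be regular prefixes with the same frame and with sides
$L,R$ and $L',R'$. If a component $C$ contains a point of $R\cap R'$,
then $C\cap R=C\cap R'$. In particular, $\pi$ and $\pi'$ have the same
blocks inside $C$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:signs} and regularity, for both prefixes an edge with
$g>0$ joins the two sides and an edge with $g<0$ stays within one side.
Hence the side of one point of $C$ determines the sides of all points
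of $C$.
\end{proof}

\section{Properties of extendable prefixes}\label{s:prop}

In this section, we fix a point $v$, which is meant to be the last
point of the order. All prefixes have length at least $3$ and avoid
$v$. A \emph{completion} of a prefix $\pi$ is a compatible order that
starts with $\pi$ and ends with $v$. We call $\pi$ \emph{extendable} if
it has a completion. Our aim is to attach short signatures to prefixes
in such a way that extendability depends only on the signatures.

\subsection{Arms, tails, and signatures}

Let $\pi$ be a regular prefix with frame $(c,a,b)$ and sides $L,R$. For
$\eps\in\{+,-\}$, define the dissimilarity
\[
 h^\eps(z,z')=e(z,z')+\eps q(z)+\eps q(z')
 =g(z,z')+2\max\{\eps q(z),\eps q(z')\},
\]
which is equivalent to $d$. A linearly ordered set $A\subseteq R$,
possibly empty, is an \emph{$\eps$-arm with threshold $\theta$} if
\begin{enumerate}[label=(A\arabic*),nosep]
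\item $\eps q$ is nondecreasing along $A$ and is at most $\eps\theta$
 on $A$;
\item for each $i\in L$, the function $h^\eps(i,\cdot)$ is
 nondecreasing along $A$ and is at most
 $2\max\{\eps q(i),\eps\theta\}$ on $A$;
\item the order of $A$ is a Robinson order for $h^\eps$.
\end{enumerate}
A subset of an arm, with the induced order, is an arm with the same
sign and threshold.

Let $x,y\in R$ satisfy $q(x)\le q(y)$. The \emph{tail} $T(x,y)$ is the
union of all blocks $K$ such that
\begin{enumerate}[label=(T\arabic*),nosep]
\item $K$ lies in the component of $x$, of $y$, or of $v$;
\item $q(x)\le q(z)\le q(y)$ for all $z\in K$.
\end{enumerate}
A \emph{decomposition} of $\pi$ with \emph{anchors} $x,y$ is a
partition of $R$ into three unions of blocks $A,T,B$, where $T=T(x,y)$,
$A$ is a $+$-arm with threshold $q(x)$, and $B$ is a $-$-arm with
threshold $q(y)$. Empty parts are allowed. We will often use that $g$
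vanishes between different parts, and that
\[
 q(z)\le q(x)\le q(z')\le q(y)\le q(z'')
 \qquad\text{for } z\in A,\ z'\in T,\ z''\in B.
\]
The \emph{signature} of the decomposition is the tuple
$(c,a,b,x,y,|A|-|B|)$. We denote by $\Sigma(\pi)$ the set of signatures
of all decompositions of $\pi$. If $\pi$ is not regular, we set
$\Sigma(\pi)=\varnothing$.

The arguments below have \emph{mirror} versions, obtained by replacing
$q$ with $-q$ and exchanging $+$ and $-$, $a$ and $b$, $x$ and $y$, $A$
and $B$. This operation preserves the definitions above,
Lemma~\ref{l:signs}(ii), and the inequalities
\eqref{e:one}--\eqref{e:three}.

\subsection{The decomposition given by a completion}

In this subsection, $\pi$ is an extendable prefix and $<$ is a
completion of $\pi$. The next lemma shows that one pair with $g=0$
constrains all earlier points of $R$.

\begin{lemma}\label{l:zero}
Let $k<l$ with $k\in R^+$ and $g(k,l)=0$. Then $q(k)\le q(l)$.
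Moreover, for every $j<k$:
\begin{enumerate}[label=(\roman*),nosep]
\item if $j\in R^+$, then $q(j)\le q(k)$ and $g(j,l)=0$;
\item if $j\in R^-$, then $q(j)\ge q(l)$ and $g(j,k)=0$.
\end{enumerate}
The mirror statement holds for $k\in R^-$.
\end{lemma}

\begin{proof}
By \eqref{e:one}, $|q(k)-q(l)|=e(k,l)\le q(l)-q(k)$. So $q(k)\le q(l)$
and $e(k,l)=q(l)-q(k)$. If $j\in R^+$, then \eqref{e:one} and
\eqref{e:three} give
\[
 q(l)-q(j)\ \ge\ e(j,l)\ \ge\ q(l)-q(k)+|q(j)-q(k)|\ \ge\ q(l)-q(j).
\]
If $j\in R^-$, then \eqref{e:one} and \eqref{e:two} give
\[
 q(j)-q(k)\ \ge\ e(j,k)\ \ge\ q(l)-q(k)+|q(j)-q(l)|\ \ge\ q(j)-q(k).
\]
In each chain all terms are equal, which yields (i) and (ii).
\end{proof}

Call a point \emph{loose} if it is not in the component of $v$. Let $x$
be the last loose point of $R^+\setminus\{a\}$ that does not lie in the
same component as its predecessor in $R^+$. If there is no such point,
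let $x=a$. Define $y\in R^-$ in the mirror way, with $y=b$ by default.
Set
\[
 A=\{z\in R^+: z<x\},\qquad B=\{z\in R^-: z<y\},\qquad
 T=R\setminus(A\cup B),
\]
and order $A$ and $B$ by $<$. Note that $x,y,v\in T$.

\begin{lemma}\label{l:split}
For every $t\in R\setminus A$, we have $q(t)\ge q(x)$ and $g(z,t)=0$
for all $z\in A$. The mirror statement holds for $B$.
\end{lemma}

\begin{proof}
This is clear if $x=a$. Otherwise $x$ is loose, so $x<v$ and
$g(x,v)=0$. By Lemma~\ref{l:zero}, $q(x)\le q(v)$ and $g(z,v)=0$ for
all $z\in A$. Let $x'$ be the last point of $A$. The points $x'$ and
$x$ lie in different components.

Suppose first that $t\ge x$. There is $k\in\{x',x\}$ with $k<t$ and
$g(k,t)=0$; for $t=x$ we take $k=x'$. By Lemma~\ref{l:zero}(i),
$g(z,t)=0$ for all $z\in A$. If $t=x$ or $g(x,t)=0$, then
$q(t)\ge q(x)$. Otherwise $t$ lies in the component of $x$, so $t<v$
and $g(t,v)=0$. We apply Lemma~\ref{l:zero} to the pair $t,v$. It gives
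$q(x)\le q(t)$ if $t\in R^+$, and $q(t)\ge q(v)\ge q(x)$ if $t\in R^-$.

Suppose now that $t<x$, so that $t\in R^-$. Lemma~\ref{l:zero}(ii) for
the pair $x,v$ gives $q(t)\ge q(v)\ge q(x)$ and $g(t,x)=0$. Let
$z\in A$. If $t<z$, then $g(z,t)=0$ by Lemma~\ref{l:zero}(ii) for the
pair $z,v$. If $z<t$, then $g(z,t)=0$ by the mirror of
Lemma~\ref{l:zero}(ii) for the pair $t,x$.
\end{proof}

\begin{proposition}\label{p:canonical}
The sets $A,T,B$ form a decomposition of $\pi$ with anchors $x,y$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:split}, the three sets are unions of blocks,
$q(x)\le q(y)$, and every block in $T$ satisfies (T2).

We show that $A$ is a $+$-arm with threshold $q(x)$; the mirror
argument applies to $B$. We may assume $x\ne a$, and we again denote by
$x'$ the last point of $A$. Every $z\in A\cup\{x\}$ satisfies
$g(z,v)=0$. Hence Lemma~\ref{l:zero} gives $e(z,v)=q(v)-q(z)$, and its
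assertion (i) gives (A1).

Let $i<j<k$ with $i\in X$ and $j,k\in A\cup\{x\}$. The condition
$\D(i,j,k,v)$ holds by Lemma~\ref{l:parity}, and it reads
\begin{equation}\label{e:mono}
 h^+(i,j)\le h^+(i,k).
\end{equation}
This is the monotonicity required in (A2). If $i\in L$, then
$g(i,k)=0$ for some $k\in\{x',x\}$. So every $j\in A$ satisfies
\[
 h^+(i,j)\le h^+(i,k)=2\max\{q(i),q(k)\}\le2\max\{q(i),q(x)\},
\]
which completes (A2). If $i<j<k$ are in $A$, then \eqref{e:three} gives
$e(i,k)\ge e(j,k)+q(j)-q(i)$, that is, $h^+(i,k)\ge h^+(j,k)$. Together
with \eqref{e:mono}, this proves (A3).

It remains to show that $T=T(x,y)$. By the choice of $x$, a loose point
of $R^+$ that comes after $x$ lies in the same component as its
predecessor in $R^+$, which is therefore loose too. Going back step by
step, we see that it lies in the component of $x$. The same holds for
$R^-$ and $y$. Hence every block in $T$ satisfies (T1), and
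$T\subseteq T(x,y)$.

Conversely, suppose that a block $K\subseteq T(x,y)$ is not in $T$, say
$K\subseteq A$. By (A1) and (T2), $q=q(x)$ on $K$. For $i\in L$ and
$z\in K$, the bound in (A2) then gives $g(i,z)\le0$, so $g(i,z)=0$ by
Lemma~\ref{l:signs}(ii). Thus $K$ is an entire component. By (T1) it
contains $x$, $y$, or $v$. This is impossible because these points
belong to $T$.
\end{proof}

We call $(A,T,B)$ the \emph{canonical decomposition} of $\pi$ for the
completion $<$. One arm may be longer than the other, and it then
alternates with points of the tail. The next lemma controls these
points.

\begin{lemma}\label{l:overhang}
If a point $j\in R^-$ precedes some point of $A$, then
\[
 e(i,j)-q(j)\le|q(i)-q(x)|-q(x)\qquad\text{for all } i\in X\setminus\{j\}.
\]
The mirror statement holds for $B$.
\end{lemma}

\begin{proof}
The function $\psi(s)=|q(i)-s|-s$ is nonincreasing. If $i\in R$, then
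$e(i,j)-q(j)\le\psi(q(j))\le\psi(q(x))$, by regularity and
Lemma~\ref{l:split}.

Let $i\in L$, and let $k\in A$ satisfy $j<k$. Since
$A\neq\varnothing$, the point $x$ is loose. So $g(i,l)=0$ for some
$l\in\{x,v\}$. We have $e(k,l)=q(l)-q(k)$ and $e(j,k)=q(j)-q(k)$.
Therefore $\V(i,j,k,l)$, which holds by Lemma~\ref{l:parity}, reads
$e(i,j)-q(j)\le\psi(q(l))$. Since $q(l)\ge q(x)$, the lemma follows.
\end{proof}

\subsection{Exchanging the arms}

We come to the main step. The arms of a canonical decomposition can be
replaced by the arms of any other prefix having the same signature; see
Figure~\ref{f:exchange}. The two prefixes may consist of different
points and may have different lengths.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=0.8cm,y=0.65cm]
 \node at (-0.6,1.5) {$R^+$}; \node at (-0.6,0.4) {$R^-$};
 \draw[fill=blue!15] (0,1.1) rectangle (3,1.9); \node at (1.5,1.5) {$A$};
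 \draw[fill=red!15] (0.2,0) rectangle (1.4,0.8); \node at (0.8,0.4) {$B$};
 \draw (3,1.1) rectangle (5.6,1.9); \node at (4.3,1.5) {$T\cap R^+$};
 \draw (1.4,0) rectangle (5.8,0.8); \node at (3.6,0.4) {$T\cap R^-$};
 \draw[->,thick] (6.3,0.95) -- (7.5,0.95);
 \begin{scope}[shift={(8,0)}]
 \draw[fill=blue!15] (0,1.1) rectangle (4.2,1.9); \node at (2.1,1.5) {$A'$};
 \draw[fill=red!15] (0.2,0) rectangle (2.6,0.8); \node at (1.4,0.4) {$B'$};
 \draw (4.2,1.1) rectangle (6.8,1.9); \node at (5.5,1.5) {$T\cap R^+$};
 \draw (2.6,0) rectangle (7,0.8); \node at (4.8,0.4) {$T\cap R^-$};
 \end{scope}
\end{tikzpicture}
\caption{The construction of Proposition~\ref{p:exchange}. The order
takes points from the two rows alternately. Both arms change length by
the same amount, so the tail is only translated.}
\label{f:exchange}
\end{figure}

\begin{proposition}\label{p:exchange}
Let $(A,T,B)$ be the canonical decomposition of a prefix $\pi$ for a
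completion $<$. If its signature belongs to $\Sigma(\pi')$, then the
prefix $\pi'$ is extendable.
\end{proposition}

\begin{proof}
Let $L',R'$ be the sides of $\pi'$, and let $(A',T',B')$ be a
decomposition of $\pi'$ with the given signature. The two prefixes have
the same frame, hence the same functions $q,e,g,h^\pm$. They are
regular and $x,y,v\in R\cap R'$, so $T'=T$ by
Proposition~\ref{p:components}. Set $s=|A'|-|A|=|B'|-|B|$.

Let $S^+$ be the sequence $A'$ followed by $T\cap R^+$, and let $S^-$
be the sequence $B'$ followed by $T\cap R^-$, where $T$ is ordered by
$<$. Since $|S^\eps|=|R^\eps|+s$, we can list $R'$ by taking points
from $S^+$ and $S^-$ alternately, starting with $S^+$. Let $\prec$ be
the order on $X$ that lists $L'$ as in $\pi'$ and then lists $R'$ in
this way.

The first point of $S^+$ is $a$. Indeed, if $a\in T$, then $x=a$, and
$A'=\varnothing$ by (A1). If $a\notin T$, then $a\in A'$ because
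$q(a)<q(y)$, and $a$ is first in $A'$ by (A1). Similarly, the first
point of $S^-$ is $b$. Thus $\prec$ starts with $\pi'$.

The rank of a point of $T$ in $(R',\prec)$ is its rank in $(R,<)$ plus
$2s$. Hence $<$ and $\prec$ agree on $T$, and $\prec$ ends with $v$.
Moreover, let $j\in T\setminus\{v\}$ have successor $k$ in $\prec$ and
successor $k_0$ in $<$. Then
\begin{equation}\label{e:succ}
 k=k_0\in T,\qquad\text{or}\qquad (k,k_0)\in A'\times A,
 \qquad\text{or}\qquad (k,k_0)\in B'\times B.
\end{equation}

Let $i\prec j\prec k\prec l$, where $k$ is the successor of $j$. We
have to prove $\V(i,j,k,l)$. If $j\in L'$, this holds because $\pi'$ is
a prefix. For $j\in R'$ we distinguish three cases.

\medskip\noindent\emph{Case 1: $j\in T$ and $l\in T$.}
We have $j<k_0<l$, and
\[
 e(j,k)-e(k,l)=e(j,k_0)-e(k_0,l).
\]
Indeed, this is trivial in the first case of \eqref{e:succ}, while both
sides equal $q(j)-q(l)$ in the second case and $q(l)-q(j)$ in the
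third. So it suffices to prove $\V(i,j,k_0,l)$, understood as the
inequality $e(i,j)-e(i,l)\le e(j,k_0)-e(k_0,l)$. If $i\in L\cup T$,
then $i<j$, and this holds because $<$ is compatible. Otherwise
$i\in A\cup B$, so $g(i,j)=g(i,l)=0$. By \eqref{e:two},
\[
 e(i,j)-e(i,l)\le|q(j)-q(l)|\le e(j,k_0)-e(k_0,l).
\]

\medskip\noindent\emph{Case 2: $j\in T$ and $l\notin T$.}
By mirror symmetry, assume $l\in A'$. Since $A'$ is an initial segment
of $S^+$, we have $j\in T\cap R^-$ and $k\in A'$. If $i\in A'$, then
$h^+(i,j)=2q(j)=h^+(j,k)$, and $h^+(k,l)\le h^+(i,l)$ by (A3). This
gives $\V(i,j,k,l)$.

Let $i\notin A'$. Then $g(i,l)\ge0$, by Lemma~\ref{l:signs}(ii) if
$i\in L'$, and because $i$ and $l$ lie in different parts otherwise. By
\eqref{e:succ} we have $k_0\in A$, so Lemma~\ref{l:overhang} applies to
$j$. As $q(l)\le q(x)$, we obtain
\[
 e(i,j)-q(j)\le|q(i)-q(x)|-q(x)\le|q(i)-q(l)|-q(l)\le e(i,l)-q(l).
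\]
By regularity and (A1), $e(k,l)\le q(l)-q(k)$. Also
$e(j,k)=q(j)-q(k)$. Therefore
\[
 e(i,j)-e(i,l)\le q(j)-q(l)\le e(j,k)-e(k,l).
\]

\medskip\noindent\emph{Case 3: $j\notin T$.}
By mirror symmetry, assume $j\in A'$, so that $k\in S^-$. We evaluate
$\V$ with $h=h^+$. First we show that
\begin{equation}\label{e:kl}
 h(k,l)\le2q(k)=h(j,k).
\end{equation}
The equality holds because $j\in A'$ and $k\in R'\setminus A'$. If
$k,l\in T$, the inequality is \eqref{e:one} for the order $<$.
Otherwise $k\in B'$ or $l\in A'$, since $B'$ is an initial segment of
$S^-$. In both situations $q(l)\le q(k)$, and the inequality follows
from $g(k,l)\le0$.

Suppose that $i\in L'\cup A'$. By \eqref{e:kl}, it suffices to prove
$h(i,j)\le h(i,l)$. If $l\in A'$, this follows from (A2) or (A3). If
$l\notin A'$, then
\[
 h(i,j)\le2\max\{q(i),q(x)\}\le2\max\{q(i),q(l)\}\le h(i,l).
\]
Here the first inequality follows from (A2) when $i\in L'$, and from
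regularity and (A1) when $i\in A'$. The last one holds because
$g(i,l)\ge0$.

Suppose finally that $i\in R'\setminus A'$. Since $i\prec j$, we have
$i\in S^-$. As $h(i,j)=2q(i)$, the condition $\V(i,j,k,l)$ becomes
\begin{equation}\label{e:last}
 h(k,l)-2q(k)\le h(i,l)-2q(i),
 \qquad\text{that is,}\qquad e(k,l)-q(k)\le e(i,l)-q(i).
\end{equation}
If $i$ and $l$ lie in different parts of $(A',T,B')$, then $i\in B'$ or
$l\in A'$. So $h(i,l)=2q(i)$, and \eqref{e:last} follows from
\eqref{e:kl}. If $i,l\in B'$, then $k\in B'$, and \eqref{e:last} is the
inequality $h^-(k,l)\le h^-(i,l)$ given by (A3). If $i,l\in T$, then
$k\in T$, and \eqref{e:last} follows from \eqref{e:three} for the order
$<$.

\medskip
Hence $\prec$ is a completion of $\pi'$.
\end{proof}

Call a signature \emph{good} if it is the signature of the canonical
decomposition of some prefix for some completion.
Propositions~\ref{p:canonical} and~\ref{p:exchange} combine into the
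following characterization.

\begin{theorem}\label{t:good}
A prefix $\pi$ is extendable if and only if $\Sigma(\pi)$ contains a
good signature.
\end{theorem}

\section{The recognition algorithm}\label{s:algo}

The algorithm tries each point $v$ as the last point and grows prefixes
by depth-first search. It does not know which signatures are good.
However, once a prefix has been found not to be extendable,
Theorem~\ref{t:good} shows that none of its signatures is good. We
record these signatures, and we discard every later prefix that has no
other signature.

\subsection{How to compute the signatures}

\begin{lemma}\label{l:compute}
Given $v$ and a prefix $\pi$ of length at least $3$ avoiding $v$, the
set $\Sigma(\pi)$ can be computed in $O(n^4)$ time.
\end{lemma}

\begin{proof}
In $O(n^2)$ time we compute $q,e,g$, the components, and the blocks,
and we test regularity. Assume that $\pi$ is regular. It suffices to
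find, in $O(n^2)$ time for each pair $x,y\in R$ with $q(x)\le q(y)$,
all values of $|A|-|B|$ over the decompositions with anchors $x,y$.

We compute $T=T(x,y)$. Call a block outside $T$ \emph{low} if
$q\le q(x)$ on it, \emph{high} if $q\ge q(y)$ on it, and \emph{neutral}
if it is both low and high. Neutral blocks exist only if $q(x)=q(y)$,
and $q$ then takes this common value $\theta$ on them. Let $A_0$ be the
union of the low blocks that are not neutral, and let $B_0$ be the
union of the high blocks that are not neutral. Consider the conditions:
\begin{enumerate}[label=(\alph*),nosep]
\item every block outside $T$ is low or high;
\item $A_0$ can be ordered as a $+$-arm with threshold $q(x)$, and
 $B_0$ as a $-$-arm with threshold $q(y)$;
\item every neutral block $K$ has a Robinson order for $e$, and $g$
 vanishes between $L$ and $K$.
\end{enumerate}
They are necessary for a decomposition to exist. Indeed, (A1) implies
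(a) and forces $A_0\subseteq A$ and $B_0\subseteq B$, which gives (b).
On a neutral block, $h^\pm$ differs from $e$ by a constant, so (A3),
(A2), and Lemma~\ref{l:signs}(ii) give (c). The upper bounds in (A1)
and (A2) do not depend on the order. Hence all three conditions can be
tested in $O(n^2)$ time, by Lemma~\ref{l:robinson} and
Theorem~\ref{t:PF}.

Suppose that (a)--(c) hold. We claim that every distribution of the
neutral blocks between the two arms gives a decomposition. Let $A$ be a
union of blocks ordered as a $+$-arm with threshold $\theta$, and
append to it a further neutral block $K$ in a Robinson order. Clearly
(A1) still holds. For $i\in L$, the function $h^+(i,\cdot)$ is equal to
its upper bound $2\max\{q(i),\theta\}$ on $K$, so (A2) holds. Finally,
$h^+$ is at most $2\theta$ inside $A$ and inside $K$, and it equals
$2\theta$ between $A$ and $K$, so (A3) holds. The mirror argument
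applies to $-$-arms, and the claim follows.

The values of $|A|-|B|$ are thus the numbers
$|A_0|-|B_0|+\sum_K\pm|K|$, where $K$ runs over the neutral blocks and
the signs are arbitrary. We add the blocks one at a time and keep the
set of attainable sums, which are integers between $-n$ and $n$. This
takes $O(n^2)$ time.
\end{proof}

\subsection{The algorithm}

The search is presented in Algorithm~\ref{a:main}. The set $\Dead$ of
recorded signatures is stored as a Boolean table, with one entry for
each of the at most $n^5(2n+1)$ possible signatures.

\begin{algorithm}[htbp]
\caption{\textsc{FindVanDerVeenOrder}}\label{a:main}
\begin{algorithmic}[1]
\Require A dissimilarity space $(X,d)$ on $n\ge4$ points.
\Ensure A compatible order, or the answer that none exists.
\ForAll{$v\in X$}
 \State $\Dead\gets\varnothing$
 \ForAll{prefixes $\pi$ of length $3$ avoiding $v$}
  \State \Call{Explore}{$\pi$}
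 \EndFor
\EndFor
\State \textbf{output} ``no compatible order'' and \textbf{stop}
\Statex
\Procedure{Explore}{$\pi$}
 \If{$\pi$ has length $n-1$}
  \State \textbf{output} $\pi v$ and \textbf{stop}
 \EndIf
 \If{$\Sigma(\pi)\not\subseteq\Dead$}\label{line:test}
  \ForAll{$z\ne v$ such that $\pi z$ is a prefix}
   \State \Call{Explore}{$\pi z$}
  \EndFor
  \State $\Dead\gets\Dead\cup\Sigma(\pi)$\label{line:kill}
 \EndIf
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{t:main}
Given a dissimilarity space on $n$ points, Algorithm~\ref{a:main} finds
a compatible order or correctly reports that none exists, in
$O(n^{12})$ time. Thus permuted Van der Veen matrices can be recognized
in polynomial time.
\end{theorem}

\begin{proof}
If $\pi$ is a prefix of length $n-1$ avoiding $v$, then $\pi v$ is
compatible, because the last two points of an order impose no condition
as a consecutive pair. So any order that is output is compatible.

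Fix $v$. We claim that $\Dead$ never contains a good signature, and
that a call $\textsc{Explore}(\pi)$ returns, rather than stopping the
algorithm, only if $\pi$ is not extendable. We use induction on the
order in which the calls return. If the test in line~\ref{line:test}
fails, then $\Sigma(\pi)$ contains no good signature, so $\pi$ is not
extendable by Theorem~\ref{t:good}. If the test succeeds and all
recursive calls return, then no prefix $\pi z$ with $z\ne v$ is
extendable, so neither is $\pi$. By Theorem~\ref{t:good},
line~\ref{line:kill} then adds no good signature. This proves the
claim. If a compatible order ends with $v$, its first three points form
an extendable prefix. The call on this prefix cannot return, so the
algorithm outputs an order.

For the running time, fix $v$ again. Say that a call is \emph{expanded}
if it passes the test in line~\ref{line:test}, and assign to it a
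signature that belongs to $\Sigma(\pi)\setminus\Dead$ at that moment.
Suppose that two expanded calls are assigned the same signature. Their
prefixes end with the same point, so neither call is nested in the
other. Hence one of them executes line~\ref{line:kill} before the other
starts. The signature is then in $\Dead$ when the second call starts, a
contradiction. So there are $O(n^6)$ expanded calls, and $O(n^7)$ calls
in total. Apart from its recursive calls, each call takes $O(n^4)$ time
by Lemma~\ref{l:compute}. Summing over the $n$ choices of $v$ gives
$O(n^{12})$.

Each call computes its numbers directly from the input $d$, using
additions, subtractions, and multiplications or divisions by $2$. For
rational input, these numbers have polynomial size.
\end{proof}

Van der Veen \cite{VdV} proved that if the cities are numbered along a
compatible order, then some optimal tour is pyramidal. Since a shortest
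pyramidal tour can be computed in $O(n^2)$ time \cite{GLS}, we obtain:

\begin{corollary}
The travelling salesman problem on permuted Van der Veen matrices can
be solved in polynomial time, without knowledge of the permutation.
\end{corollary}

\subsection{On the role of the partition problem}

The proof of Lemma~\ref{l:compute} solves a subset sum problem. The
next result shows that this problem is already contained in the
recognition problem, even for metrics with three distinct distances.

\begin{proposition}\label{p:partition}
Let $s_1,\dots,s_r$ be positive integers, with $r\ge2$. Let $X$ be the
disjoint union of $\{u,v\}$ and of sets $K_1,\dots,K_r$ with
$|K_t|=4s_t$. Set $d(u,v)=4$, $d=1$ inside each $K_t$, and $d=2$ on all
other pairs. Then $(X,d)$ is a Van der Veen space if and only if
$s_1,\dots,s_r$ can be split into two groups of equal sum.
\end{proposition}

\begin{proof}
Given such a split, concatenate the sets $K_t$ of each group,
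interleave the two resulting sequences, and put $u$ first and $v$ last.
Let $i<j<k<l$ with $j,k$ consecutive. Then $d(j,k)=2$ and
$d(i,j)+d(k,l)\le4$, so $\V(i,j,k,l)$ holds if $d(i,l)\ge2$. Otherwise
$i$ and $l$ lie in the same set $K_t$, which then contains $j$ or $k$.
Hence $d(i,j)+d(k,l)\le3=d(i,l)+d(j,k)$.

Conversely, let $<$ be a compatible order. By the symmetry between $u$
and $v$, assume $u<v$. If $v$ were followed by two points $k,l$, with
$k$ its successor, then $\V(u,v,k,l)$ would give $5\le4$. So at most
one point follows $v$, and likewise at most one point precedes $u$. Let
$Y$ be the set of points strictly between $u$ and $v$. It meets every
$K_t$.

Suppose that two consecutive points $j,k$ of $Y$ lie in the same $K_t$,
and take $z\in Y\setminus K_t$. One of $\V(z,j,k,v)$ and $\V(u,j,k,z)$
must hold, and both read $4\le3$. So this does not happen. Suppose next
that two points $i,l\in K_t\cap Y$ have between them two consecutive
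points $j,k\notin K_t$. Then $\V(i,j,k,l)$ gives $4\le3$ again. It
follows that the positions of the points of $K_t\cap Y$ all have the
same parity. Set $\eps_t=1$ if they are even and $\eps_t=-1$ otherwise.
Since $Y$ is an interval, $\bigl|\sum_t\eps_t|K_t\cap Y|\bigr|\le1$. At
most two points of $\bigcup_tK_t$ lie outside $Y$, so
$\bigl|4\sum_t\eps_ts_t\bigr|\le3$. Therefore $\sum_t\eps_ts_t=0$.
\end{proof}

In particular, the space built from the numbers $2,2$ is a Van der Veen
space, while its subspace built from $1,2$ is not.

\section{Conclusion}\label{s:concl}

We proved that permuted Van der Veen matrices can be recognized in
polynomial time, which settles the problem left open in \cite{BD}. The
exponent $12$ comes from a direct enumeration of frames, anchors, and
length differences, and we have not tried to optimize it. We do not
know whether the $O(n^4)$ bound available for Demidenko matrices
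\cite{CDW} can be reached. It would also be interesting to know whether
the exchange property extends to the relaxed Van der Veen matrices of
\cite{DKW}, which arise in the bipartite travelling salesman problem.

\end{document}
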